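\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathtools}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\renewcommand{\thequestion}{\Alph{question}}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\ddc}{{\rm dd^c}}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The pluricomplex Poisson kernel via Liouville's theorem]{A characterization of the pluricomplex Poisson kernel via Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~Wang recently proved a conjecture of Bracci, Patrizio and Trapani: on a bounded strongly linearly convex domain, a plurisubharmonic function that vanishes on the boundary away from a point $p$ and is harmonic along the complex geodesics ending at $p$ is a multiple of the pluricomplex Poisson kernel. We give a short proof by dilating the domain at $p$ and applying Liouville's theorem. No derivative is taken across the geodesics, and as a result the boundary regularity required drops from $C^{5,\alpha}$ to $C^3$. We also shorten Wang's construction of nonproportional solutions to the associated Monge--Amp\`ere equation on the ball.
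\end{abstract}

\maketitle

\section{Introduction}

Both the Green function and the Poisson kernel of the unit disc $\Delta$ have analogues in several complex variables, with the complex Monge--Amp\`ere operator in the role of the Laplacian. On a bounded hyperconvex domain, the pluricomplex Green function is determined by its equation, its boundary values and its logarithmic pole \cite{Dem87}. On a smooth strongly linearly convex domain, Lempert \cite{Lem81,Lem84} obtained it by transplanting the Green function of $\Delta$ to the complex geodesics through the pole. Here a \emph{complex geodesic} is a holomorphic map from $\Delta$ to the domain that is isometric for the Kobayashi distances, and \emph{strong linear convexity} means that the real Hessian of a defining function is positive definite on the complex tangent spaces of the boundary.

Now let $\Omega\subset\C^{n+1}$, $n\geq1$, be a bounded strongly linearly convex domain, and place the pole at $p\in\partial\Omega$. The complex geodesic discs ending at $p$ foliate $\Omega$ \cite{CHL88,Hua94,HW22}. Transplanting to these discs, suitably parametrized, the negative of the Poisson kernel
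\[
 P(\zeta)=\frac{1-|\zeta|^2}{|1-\zeta|^2}=\re\frac{1+\zeta}{1-\zeta}
\]
produces the \emph{pluricomplex Poisson kernel} $P_{\Omega,p}$; see (G3) in Section~\ref{sec:one}. It was constructed by Bracci and Patrizio \cite{BP05} for smooth strongly convex domains, and by Huang and Wang \cite{HW22} for strongly linearly convex domains with $C^3$ boundary. For its description as an upper envelope and for other classes of domains, see \cite{BPT09,BST21,ABF26,Wan26}. The kernel is continuous and plurisubharmonic, and it satisfies
\begin{equation}\label{eq:MA}
 \begin{cases}
  (\ddc u)^{n+1}=0 & \text{on } \Omega,\\
  u(z)\to0 & \text{as } z\to x\in\partial\Omega\setminus\{p\},\\
  u(z)\approx-|z-p|^{-1} & \text{as } z\to p \text{ nontangentially}.
 \end{cases}
\end{equation}
Two uniqueness problems were raised in \cite{BPT09} and \cite{HW22}, respectively.

\begin{question}\label{q:A}
Do the boundary values in \eqref{eq:MA} and harmonicity along the leaves single out the multiples of $P_{\Omega,p}$ among all plurisubharmonic functions?
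\end{question}

\begin{question}\label{q:B}
Must a locally bounded plurisubharmonic solution of \eqref{eq:MA} be a multiple of $P_{\Omega,p}$?
\end{question}

Bracci, Patrizio and Trapani \cite{BPT09} answered Question~\ref{q:A} positively for $C^2$ functions on smooth strongly convex domains, and conjectured that the function need not be assumed smooth. Wang \cite[Theorem 1.1]{Wan26} proved the conjecture for all bounded strongly linearly convex domains with $C^{5,\alpha}$ boundary. Our main purpose is to give a simpler proof of his theorem, which also applies to $C^3$ boundaries.

\begin{theorem}\label{thm:one}
Let $\Omega\subset\C^{n+1}$, $n\ge1$, be a bounded strongly linearly convex domain with $C^3$ boundary, and let $p\in\partial\Omega$. Let $u$ be a plurisubharmonic function on $\Omega$ that tends to $0$ at every point of $\partial\Omega\setminus\{p\}$ and is harmonic on every complex geodesic disc having $p$ in its closure. Then $u=cP_{\Omega,p}$ for some constant $c\ge0$.
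\end{theorem}

As in \cite{BPT09,Wan26}, we start from the fact that $u/P_{\Omega,p}$ is constant on each leaf, by the Herglotz theorem. The problem is to compare different leaves. Both earlier proofs do this by differentiating the foliation. Wang pairs the variation fields of the geodesics with $\partial u$ and studies the resulting holomorphic functions at the boundary. For nonsmooth $u$ he runs this argument on viscosity test functions. This requires the differentiable dependence of geodesics on their boundary data and the $C^2$ regularity of the boundary spherical representation \cite[Theorems A and C]{Wan24}.

We observe instead that the space of leaves is $\C^n$, the set of complex directions at $p$ transversal to the boundary, and that $-u/P_{\Omega,p}$ is a \emph{plurisubharmonic} function on this space. The reason is that the leaves become straight when $\Omega$ is dilated at $p$. Since the function is nonpositive, Liouville's theorem makes it constant. Smooth and nonsmooth $u$ are treated at once, and continuous dependence of the leaves on their direction replaces the regularity theory of \cite{Wan24}.

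Question~\ref{q:B} has a negative answer, also due to Wang \cite[Theorem 1.2]{Wan26}, who proved the following result for $0<\lambda<1$. We write $e_1=(1,0,\dots,0)$.

\begin{theorem}\label{thm:two}
For every $\lambda>0$ there is a continuous plurisubharmonic function $u_\lambda$ on the unit ball $\B^{n+1}$, $n\ge1$, such that
\[
 (\ddc u_\lambda)^{n+1}=0
 \qquad\text{and}\qquad
 P_{\B^{n+1},e_1}\le u_\lambda\le e^{-\lambda}P_{\B^{n+1},e_1}.
\]
No two of these functions are proportional, and none is proportional to $P_{\B^{n+1},e_1}$.
\end{theorem}

Here we keep Wang's idea of perturbing an envelope representation of the kernel. We only choose the perturbation so that the family is concave in its parameter, which removes the need to compute Hessians or to study the regularity and asymptotics of the maximizer.

Theorem~\ref{thm:one} is proved in Section~\ref{sec:one}, and Theorem~\ref{thm:two} in Section~\ref{sec:two}. The two sections are independent.

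\section{Proof of Theorem~\ref{thm:one}}\label{sec:one}

We first state the known facts about the foliation that we use and prove an elementary lemma. The theorem then follows by applying the lemma to the dilates of $u$.

\subsection{The foliation}
After a translation and a unitary transformation, $p=0$ and the outward unit normal at $p$ is $e_1$. By Lempert's theory \cite{Lem84} and the work of Huang and Wang \cite[Theorem 1.1 and Sections 2--4]{HW22}, there are complex geodesics $\psi_v\colon\Delta\to\Omega$, $v\in\C^n$, of class $C^1$ on $\overline\Delta$, with the following properties.
\begin{enumerate}[label=(G\arabic*),leftmargin=3pc,itemsep=3pt]
 \item $\psi_v(1)=0$, $\psi_v'(1)=(1,v)$, and $\psi_v(\partial\Delta\setminus\{1\})\subset\partial\Omega\setminus\{0\}$.
 \item The map $\C^n\ni v\mapsto\psi_v\in C^1(\overline\Delta,\C^{n+1})$ is continuous.
 \item The discs $\psi_v(\Delta)$ cover $\Omega$, and $P_{\Omega,p}\circ\psi_v=-P$.
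\end{enumerate}
We have adopted the parametrization of \cite[Section 2.1]{Wan26}: $\psi_v$ is the normalized geodesic of \cite[Theorem 1.1]{HW22} with derivative $(1,v)/(1+|v|^2)$ at $1$, composed with the automorphism of $\Delta$ that fixes $\pm1$ and has derivative $1+|v|^2$ at $1$. These three facts belong to the construction of $P_{\Omega,p}$, and all of them are also used in \cite{Wan26}. For $C^{5,\alpha}$ boundaries the map in (G2) is even of class $C^1$ \cite[Theorem A]{Wan24}, but we do not need this.

\subsection{A lemma}
Composition with a continuous map does not in general preserve plurisubharmonicity. It does so in the limit as the map tends to the identity. The proof uses the standard consequence of Brouwer's theorem that the image of a ball under a map close to the identity contains a smaller ball (compare \cite[Lemma 7.23]{Rud87}).

\begin{lemma}\label{lem:limit}
Let $U$ be a real-valued function on an open set $G\subset\C^N$. Suppose that for every $t>0$ we can write $U=u_t\circ F_t$, where $u_t$ is plurisubharmonic on an open set $G_t\subset\C^N$ and $F_t\colon G\to G_t$ is continuous. If $F_t\to\mathrm{id}$ locally uniformly on $G$ as $t\to0$, then $U$ is plurisubharmonic.
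\end{lemma}

\begin{proof}
The function $U=u_1\circ F_1$ is upper semicontinuous. Fix a closed disc $D=\{a+\zeta b:|\zeta|\le1\}\subset G$. Let $r>0$ be so small that the closed $r$-neighborhood of $D$ lies in $G$, and choose $t$ such that $|F_t-\mathrm{id}|\le r/2$ on that neighborhood. Put $h=F_t(a)-a$, so that $|h|\le r/2$.

For $z\in D$, the continuous map
\[
 w\longmapsto z+h-\bigl(F_t(w)-w\bigr)
\]
sends the closed ball $\overline B(z,r)$ into itself. By Brouwer's theorem it has a fixed point $w$, that is, $F_t(w)=z+h$. Hence $z+h\in G_t$ and
\[
 u_t(z+h)=U(w)\le M_r(z)\coloneqq\max_{\overline B(z,r)}U .
\]
The submean inequality for $u_t$ on the disc $D+h\subset G_t$ now gives
\[
 U(a)=u_t(a+h)\le\frac1{2\pi}\int_0^{2\pi}M_r(a+e^{i\theta}b)\,\dd\theta .
\]
Since $U$ is upper semicontinuous, the functions $M_r$ are upper semicontinuous on $D$ and decrease to $U$ as $r\downarrow0$. Monotone convergence yields the submean inequality for $U$ on $D$.
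\end{proof}

\subsection{The dilation argument}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Since $n\ge1$, every point of $\Omega$ lies on a complex line $L$ that misses $p$. The maximum principle on $L\cap\Omega$ shows that $u\le0$. By (G1), $u\circ\psi_v$ is therefore a nonpositive harmonic function on $\Delta$ that tends to $0$ on $\partial\Delta\setminus\{1\}$. Its Herglotz measure is supported at $1$, so
\begin{equation}\label{eq:leaf}
 u\circ\psi_v=m(v)P
\end{equation}
for some function $m\colon\C^n\to(-\infty,0]$.

We claim that $m$ is plurisubharmonic. On the half-space
\[
 G=\{w=(w_1,w')\in\C\times\C^n:\re w_1>0\}
\]
define a map $\Phi\colon G\to\Omega$, continuous by (G2), by
\[
 \Phi(w)=\psi_{w'/w_1}\Bigl(\frac{1-w_1}{1+w_1}\Bigr).
\]
By \eqref{eq:leaf},
\[
 U(w)\coloneqq u(\Phi(w))=m\Bigl(\frac{w'}{w_1}\Bigr)\re\frac1{w_1}.
\]
Thus $U(w)=tU(tw)$ for all $t>0$. In other words,
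\[
 U=u_t\circ F_t,\qquad\text{where}\quad
 u_t(z)=t\,u(-2tz),\quad F_t(w)=-\frac{\Phi(tw)}{2t}.
\]
Here $u_t$ is plurisubharmonic on $G_t=-\frac1{2t}\Omega$, and $F_t$ maps $G$ continuously into $G_t$. Write $v=w'/w_1$. Integrating $\psi_v'$ along the segment from $1$ to $(1-tw_1)/(1+tw_1)$ and using (G1), we find that, as $t\to0$,
\[
 F_t(w)=\frac{w_1}{1+tw_1}\int_0^1\psi_v'\Bigl(1-\frac{2stw_1}{1+tw_1}\Bigr)\dd s
 \;\longrightarrow\; w_1\,(1,v)=w .
\]
The convergence is locally uniform on $G$, because $(v,\zeta)\mapsto\psi_v'(\zeta)$ is continuous on $\C^n\times\overline\Delta$ by (G2). Lemma~\ref{lem:limit} shows that $U$ is plurisubharmonic, and hence so is $m=U(1,\cdot\,)$.

By Liouville's theorem, a nonpositive plurisubharmonic function on $\C^n$ is constant. So $m\equiv-c$ for some $c\ge0$, and \eqref{eq:leaf} and (G3) give $u=cP_{\Omega,p}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

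The Cayley transform $(\xi_1,\xi')\mapsto\bigl(\xi'/(1-\xi_1),\,(1+\xi_1)/(1-\xi_1)\bigr)$ maps $\B^{n+1}$ biholomorphically onto
\[
 \mathcal U=\{(z,\zeta)\in\C^n\times\C:\ y>|z|^2\},\qquad y\coloneqq\re\zeta,
\]
and carries $P_{\B^{n+1},e_1}(\xi)=-(1-|\xi|^2)/|1-\xi_1|^2$ to $\rho=|z|^2-y$. It suffices to construct the functions $u_\lambda$ on $\mathcal U$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Fix $\lambda>0$. The function $a(s)=\exp\bigl(-\lambda s/(1+s)\bigr)$ is convex on $[0,\infty)$ and decreases from $1$ to $e^{-\lambda}$. Consider the plurisubharmonic functions
\[
 E_0=-y,\qquad E_s=s\log\frac{a(s)|z|^2}{s}+s-a(s)y\quad(s>0),
\]
and set $u_\lambda=\sup_{s\ge0}E_s$ on $\mathcal U$.

\smallskip
\emph{Bounds.} The inequality $\log x+1\le x$ gives $E_s\le a(s)\rho$, with equality when $s=a(s)|z|^2$. This equation has a solution $s\ge0$ for every $z$. Since $\rho<0$, we obtain
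\[
 \rho\le u_\lambda\le e^{-\lambda}\rho .
\]
Moreover, $1-\lambda s\le a(s)\le1$, so $E_s\le s\log(|z|^2e^{\lambda y}/s)+s-y$ for $s>0$. The same inequality for the logarithm then gives
\begin{equation}\label{eq:axis}
 -y\le u_\lambda\le|z|^2e^{\lambda y}-y .
\end{equation}

\smallskip
\emph{Continuity.} Where $z\ne0$, $u_\lambda$ is a finite convex function of $(\log|z|^2,y)$, which ranges over an open convex set, so it is continuous. At points with $z=0$ it is continuous by \eqref{eq:axis}. Being a continuous supremum of plurisubharmonic functions, $u_\lambda$ is plurisubharmonic.

\smallskip
\emph{The equation.} At a point of $\mathcal U$ with $z\neq0$,
\[
 E_s=s\log|z|^2-a(s)y-g(s),\qquad g(s)=s\log s-s+\frac{\lambda s^2}{1+s}.
\]
As $a$ and $g$ are convex and $y>0$, this is a continuous concave function of $s\in[0,\infty)$. Its derivative
\[
 \log|z|^2-a'(s)y-g'(s)
\]
tends to $+\infty$ as $s\to0$ and to $-\infty$ as $s\to\infty$. Given $(z_0,\zeta_0)\in\mathcal U$ with $z_0\ne0$, let $s_0>0$ be a zero of this derivative at $(z_0,\zeta_0)$. The quantity $\log|z|^2-a'(s_0)y$ is constant on the complex curve
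\[
 \bigl\{(z,\zeta)\in\mathcal U:\ z=z_0\,e^{a'(s_0)(\zeta-\zeta_0)/2}\bigr\}.
\]
So $s_0$ is a critical point, and by concavity a maximizer, at every point of the curve. There $u_\lambda=E_{s_0}$ is an affine function of $y$, hence harmonic in $\zeta$. Likewise $u_\lambda=-y$ is harmonic on the curve $\{z=0\}$.

Thus each point of $\mathcal U$ lies on a closed complex curve in $\mathcal U$ along which $u_\lambda$ is harmonic. By the maximum principle on these curves, a plurisubharmonic function that is at most $u_\lambda$ on the boundary of an open set $V\Subset\mathcal U$ is at most $u_\lambda$ in $V$. That is, $u_\lambda$ is maximal. For locally bounded plurisubharmonic functions, maximality is equivalent to the vanishing of the Monge--Amp\`ere measure \cite{BT76,BT82}. Hence $(\ddc u_\lambda)^{n+1}=0$.

\smallskip
\emph{Nonproportionality.} For fixed $z\ne0$ and $s>0$,
\[
 e^{-\lambda}\le\frac{u_\lambda}{\rho}\le\frac{E_s}{\rho}\longrightarrow a(s)\qquad\text{as } y\to\infty .
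\]
Letting $s\to\infty$, we see that $u_\lambda/\rho\to e^{-\lambda}$ as $y\to\infty$. On the other hand, $u_\lambda/\rho=1$ on $\{z=0\}$ by \eqref{eq:axis}. Therefore $\rho$ and the functions $u_\lambda$, $\lambda>0$, are pairwise nonproportional.
\end{proof}

\end{document}
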